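\documentclass{article}

\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\pre{\preccurlyeq}
\def\infs{\operatorname{inf}_s}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Reducible braids and almost round curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonz\'alez-Meneses and Wiest proved that if a reducible, non-periodic braid lies in a sufficiently stabilized set of sliding circuits, then one of its essential reduction curves is round or almost round. We give a short proof of this theorem. Its geometric part is a computation of winding numbers, and its algebraic part uses little more than the lattice structure of the braid group. The proof also applies to ultra summit sets, and it lowers the number of powers which have to be stabilized from order $n^6$ to order $n^4$, where $n$ is the number of strands.
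\end{abstract}


\section{Introduction}

The Nielsen-Thurston type of a braid can be determined geometrically, with the train tracks of Bestvina and Handel~\cite{BH}, or algebraically, with the Garside structure of the braid group~$B_n$. The algebraic method rests on the principle that simplifying the normal form of a braid by conjugation should also untangle its reduction curves.

The first result of this kind is due to Benardete, Guti\'errez and Nitecki~\cite{BGN}: a reducible braid has \emph{some} super summit conjugate with a round reduction curve. For an efficient algorithm one would rather have a statement about \emph{every} element of a suitable summit set. Lee and Lee~\cite{LL} obtained one for ultra summit sets, under a hypothesis on the external component, and Calvez and Wiest~\cite{CW} obtained one for braids with four strands. Later, Calvez~\cite{Calvez} found a fast algorithm for each fixed~$n$ by a different route.

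The general statement was proved by Gonz\'alez-Meneses and Wiest~\cite{GW}. It involves \emph{almost round} curves, which a permutation braid makes round, and the set $SC^{[m]}(x)$ of braids whose first $m$ powers lie in the sets of sliding circuits of the corresponding powers of~$x$. They showed that, if $x$ is reducible and non-periodic, then for some $m\leqslant \|\Delta\|^3-\|\Delta\|^2$ each element of $SC^{[m]}(x)$ has a round or almost round essential reduction curve. Here $\|\Delta\|=n(n-1)/2$ is the length of the half twist. We know of no other proof of this result. The purpose of this paper is to give a short one, of a slightly stronger statement ($USS$ denotes the ultra summit set):

\medskip\noindent{\bf Theorem~\ref{T:main}.}
{\it Suppose that $x\in B_n$ is reducible and non-periodic, and put $m=2\|\Delta\|(\|\Delta\|-1)$, so that $m\leqslant\|\Delta\|^3-\|\Delta\|^2$. If $y^k\in USS(x^k)$ for $k=1,\ldots,m$, and in particular if $y\in SC^{[m]}(x)$, then some essential reduction curve of~$y$ is round or almost round.}
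\medskip

We keep the outline of~\cite{GW}. One passes from $y$ to a rigid braid whose essential curves are essential for~$y$, and then examines the braid inside an innermost curve, which leaves two cases. Thus the theorem is reduced to the following one, a version of which is also in~\cite{GW}:

\medskip\noindent{\bf Theorem~\ref{T:rigid}.}
{\it Each innermost essential reduction curve of a rigid braid is round or almost round.}
\medskip

What changes is the way in which the three steps are carried out.

In the case of a trivial interior braid, the argument of~\cite{GW} follows tangent directions along the curve and excludes the possible positions of blocked punctures one after another. We make no attempt to describe the curve. Instead we construct an invariant almost round curve around the same punctures; an essential curve has to coincide with it. The construction uses the labels ``above'' and ``below'' from the detection algorithm of~\cite{GW}. The new point is that a consistent labelling is supplied by a branch of $\sqrt{(\zeta-p)/(\zeta-q)}$, where $p$ and $q$ are interior punctures.

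In the case of a pseudo-Anosov interior braid we use, as in~\cite{GW}, that such a braid is not split. However, the study of indecomposable conjugators and of their transports is replaced by the computation of one least common multiple.

Finally, the rigid braid is obtained from cycling, in the manner of Birman, Gebhardt and Gonz\'alez-Meneses~\cite{BGG}, rather than from cyclic sliding. Its reduction curves are controlled by one inequality for Dehn twists. We need neither the normal forms of the components of a reducible braid, nor the convexity of summit sets, nor the existence of summit elements with round curves.

No result of~\cite{GW} is used. Apart from the basic facts of Nielsen-Thurston theory and of Garside theory, we quote the inclusion $SC\subset USS$ and a theorem of Lee and Lee on infima of powers (Theorem~\ref{T:LL}); the proof in~\cite{GW} relies on the same work of Lee and Lee. We do not discuss the algorithms of~\cite{GW}, which find an element of $SC^{[m]}(x)$ and detect its curves.

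Section~\ref{S:curves} treats positive braids with trivial interior braid. Section~\ref{S:sliding} recalls the Garside notions and states the main theorem. The rigid braid is constructed in Section~\ref{S:powers}. In Section~\ref{S:reduction} we compare reduction curves and deduce Theorem~\ref{T:main} from Theorem~\ref{T:rigid}, which is proved in Section~\ref{S:rigid}.


\section{Round and almost round curves}\label{S:curves}

\subsection{Conventions and notation}

A braid is a motion of the punctures $1,\ldots,n\in\C$, and the generator $\sigma_i$ is a clockwise half turn of two neighbours. A motion extends to a compactly supported isotopy $(f_t)_{0\leqslant t\leqslant 1}$ of the plane, and $f_1$ gives a right action $\cC\mapsto\cC^x$ on isotopy classes of curves and arcs. Curves are simple, closed, and enclose between $2$ and $n-1$ punctures. Arcs are simple, join two distinct punctures and meet no others. We write $x^g=g^{-1}xg$.

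A positive braid is \emph{simple} if no two strands cross twice. A curve $\cC$ is \emph{round} if it is isotopic to a circle centred on the real axis, and \emph{almost round} if $\cC^s$ is round for some simple braid~$s$. An arc is \emph{almost horizontal} if it projects injectively to the real axis.

A \emph{reduction curve} of $x$ is a curve preserved by a nonzero power of~$x$. It is \emph{essential} if it can be made disjoint from each reduction curve of~$x$. The essential curves form a finite family $CRS(x)$ of disjoint curves, which is nonempty exactly when $x$ is reducible and non-periodic~\cite{BLM,FM}. One has $CRS(x^g)=CRS(x)^g$. Reduction curves, and hence $CRS(x)$, are unchanged when $x$ is raised to a nonzero power or multiplied by a power of the central element~$\Delta^2$.

Two disjoint curves which enclose the same punctures are isotopic. In particular a pure braid preserves each of its essential curves.

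If a pure braid $x$ preserves $\cC$, its \emph{interior braid} is obtained by deleting the strands outside~$\cC$. When $\cC$ is innermost in $CRS(x)$, the interior braid is periodic or pseudo-Anosov~\cite{BLM,FM}. When $\cC$ is round, and encloses the interval $I=\{a,\ldots,b\}$, one has
\begin{equation}\label{E:tube}
x=x_Ix_E=x_Ex_I .
\end{equation}
Here $x_I\in B_I=\langle\sigma_a,\ldots,\sigma_{b-1}\rangle$ is the interior braid, and $x_E$ is obtained from $x$ by keeping just one of the strands in $I$ and replacing it by $|I|$ parallel copies. Both factors are positive if $x$ is.

We shall also use that in a positive pure braid the number of crossings of two strands is twice their linking number.


\subsection{Essential curves of positive braids with trivial interior braid are almost round}

Our goal in this subsection is the following statement, which comes from~\cite{GW}.

\begin{proposition}\label{P:trivial}
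Let $x$ be a positive pure braid and $\cC\in CRS(x)$. If the interior braid of $x$ at $\cC$ is trivial, then $\cC$ is round or almost round.
\end{proposition}

We first deal with a single arc. Consider a word representing a pure braid~$x$, and two punctures $p<q$ whose strands do not cross in this word. We realize it by a motion in which $p$ and $q$ stay fixed. The other punctures slide along the real axis, except during the \emph{moves}, one for each letter. In a move, either one puncture makes a half turn around $p$ or~$q$, or two punctures make a half turn inside a disc which contains no further puncture (in particular, neither $p$ nor~$q$). The remaining punctures are at rest meanwhile.

Put $M(\zeta)=(\zeta-p)/(\zeta-q)$. If $\alpha$ is an arc from $p$ to $q$, its complement in the Riemann sphere is simply connected, so $M$ has a unique continuous square root $\mu^\alpha$ there with $\mu^\alpha(\infty)=1$. For each puncture $c\neq p,q$, and for $c=\infty$, define
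$$
\mu_c(t)=\mu^{f_t(\alpha)}(f_t(c)).
$$
This is the continuation of the value $\mu^\alpha(c)$ along the path of~$c$. Notice that $\mu_\infty\equiv1$.

\begin{lemma}\label{L:winding}
Suppose that $\alpha^x=\alpha$. Let each of $c,d$ be either $\infty$ or a puncture other than $p,q$, possibly with $c=d$. Then $\mu_c+\mu_d$ is a loop in $\C\setminus\{0\}$ with winding number zero.
\end{lemma}

\begin{proof}
Choose the isotopy so that $f_1(\alpha)=\alpha$, and let $\Omega$ be the complement of $\alpha$ in the sphere. The function $F(t,a)=\mu^{f_t(\alpha)}(f_t(a))$ is a continuous square root of $M(f_t(a))$ on $[0,1]\times\Omega$, and has no zeros. The sum $F(t,a)+F(t,b)$ has no zeros either: as $M$ is injective, a zero would force $a=b$, and then $F(t,a)=0$. Since $[0,1]\times\Omega\times\Omega$ is simply connected, this sum has a continuous logarithm $L(t,a,b)$ with $L(t,\infty,\infty)=\log 2$.

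Now $F(1,a)=F(0,f_1(a))$. Hence $L(1,a,b)$ and $L(0,f_1(a),f_1(b))$ are logarithms of the same function, and they agree at $(\infty,\infty)$, so they are equal. As $f_1$ fixes $c$ and~$d$, we get $L(1,c,d)=L(0,c,d)$.
\end{proof}

\begin{lemma}\label{L:arc}
Let $x$ be a positive pure braid in which the strands of two punctures $p<q$ do not cross. If $x$ preserves an arc $\alpha$ from $p$ to~$q$, then it preserves an almost horizontal arc from $p$ to~$q$.
\end{lemma}

\begin{proof}
Take a positive word for $x$, so that all moves are clockwise. Let $J$ be the segment $[p,q]$, and let $\mu^J$ be the square root of $M$ on its complement with $\mu^J(\infty)=1$. It is positive on $\R\setminus J$, and at each interior point of $J$ its limits from above and from below are the two square roots of~$M$. Label a puncture $c$ lying in the interior of $J$ \emph{upper} or \emph{lower}, according to which of these limits equals~$\mu_c$. By continuity, a label does not change while the puncture stays between $p$ and~$q$. Since each $\mu_c$ is a loop, the labels are the same at the beginning and at the end of the motion.

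\medskip
\emph{Step 1. A puncture which enters $J$ over $p$, or leaves it over $q$, is upper. A puncture which enters $J$ under $q$, or leaves it under $p$, is lower.}

Regard time as cyclic, and let $c$ be a puncture which crosses $p$ or~$q$. During each excursion of $c$ away from $J$ we have $\mu_c=\pm\mu^J(c)$, with a constant sign. We must show that this sign is always~$+$.

The path of $c$ is freely homotopic in $\C\setminus\{p,q\}$ to a product of clockwise circles through the midpoint of~$J$: one centred at $p$ for each excursion to the left, and one centred at $q$ for each excursion to the right. Lifting this homotopy, we deform $\mu_c$ in $\C\setminus\{0,\pm1\}$ to a loop which crosses the real axis exactly once for each excursion. An excursion with sign $-$ gives a crossing of $(-1,0)$ if it is to the left, and of $(-\infty,-1)$ if it is to the right. All crossings of $(-1,0)$ have the same direction, because they come from the same lift of the same circle. The same holds for $(-\infty,-1)$. But Lemma~\ref{L:winding}, with $d=c$ and with $d=\infty$, says that $\mu_c$ has winding number zero around both $0$ and~$-1$. So neither interval is crossed, as required.

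\medskip
\emph{Step 2. Construction of the arc.}

Call a move \emph{bad} if a lower puncture passes over an upper one. Let $x'$ be the pure braid obtained by performing the bad moves counterclockwise and keeping all the others. Push the upper punctures slightly above $J$ and the lower ones slightly below it. Then every move of $x'$ can be performed without touching~$J$. For the moves around $p$ and $q$ this is Step~1. Two punctures with the same label can turn on their own side of~$J$. If the labels are different, then in $x'$ it is always the upper puncture which passes over the lower one.

Undoing the push at time $0$ deforms $J$ into an almost horizontal arc~$\beta$, running below the upper punctures and above the lower ones. We have just seen that $\beta^{x'}=\beta$. So it is enough to prove that there are no bad moves.

\medskip
\emph{Step 3. There are no bad moves.}

Suppose that $c$ and $d$ are exchanged by some bad move, and let $\mu'_c,\mu'_d$ be the loops defined by $x'$ and~$\beta$. When this move begins we have $\mu'_c=\mu_c$ and $\mu'_d=\mu_d$, by Step~2 and the definition of the labels. The two motions differ only inside the discs of the bad moves, which avoid $p$ and~$q$. Hence these equalities hold at all times outside the bad moves.

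Let us compare the paths $\mu_c+\mu_d$ and $\mu'_c+\mu'_d$ during any bad move. Let $U$ be its disc and let $\nu$ be a holomorphic square root of $M$ on~$U$; it is injective. If the move involves neither $c$ nor~$d$, the paths coincide. If it involves just one of them, say~$c$, then both paths lie in the set $\pm\nu(U)+\mu_d$, for one choice of sign. This set is simply connected, and it avoids $0$ since $d\notin U$. If the move involves both, their labels are different, so both paths are given by $\pm(\nu(c)-\nu(d))$. They then differ by one clockwise turn around~$0$, because the two motions differ by a full clockwise twist of $c$ and~$d$.

Therefore the winding numbers of $\mu_c+\mu_d$ and $\mu'_c+\mu'_d$ differ by the number of bad moves exchanging $c$ and~$d$. Both winding numbers are zero by Lemma~\ref{L:winding}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:trivial}]
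Let $i_1<\cdots<i_r$ be the punctures enclosed by~$\cC$. Their linking numbers vanish, so their strands do not cross. Moreover, $x$ has a representative which is the identity inside~$\cC$, as one sees by making $\cC$ round and applying~(\ref{E:tube}). So $x$ preserves an arc from $i_j$ to $i_{j+1}$ for each $j<r$, and by Lemma~\ref{L:arc} it preserves an almost horizontal one.

These almost horizontal arcs have disjoint interiors, so their union $\gamma$ is also preserved up to isotopy. Let $\cC'$ be the boundary of a regular neighbourhood of~$\gamma$. It is a reduction curve of~$x$, so it can be made disjoint from the essential curve~$\cC$. It encloses the same punctures, hence $\cC'=\cC$.

Finally, $\gamma$ is the graph of a function on $[i_1,i_r]$. Slide the punctures lying above $\gamma$ to just past its right end, and those lying below it to just past its left end, keeping the order within each group. All crossings are positive and no pair crosses twice. This is a simple braid which makes $\cC$ round.
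\end{proof}


\section{Cycling and sliding circuits}\label{S:sliding}

We recall some standard facts, see~\cite{EM,GG}. The \emph{prefix order} is defined by $a\pre b$ if $a^{-1}b$ is positive. It makes $B_n$ a lattice, with operations $\wedge$ and~$\vee$. Left multiplication by any braid, and right multiplication by~$\Delta$, are automorphisms of this lattice. The simple braids are the elements between $1$ and~$\Delta$. Every braid lies between two powers of~$\Delta$, and all intervals are finite.

A product $st$ of simple braids is \emph{left-weighted} if $\Delta\wedge st=s$. Every braid has a unique \emph{normal form} $x=\Delta^ex_1\cdots x_r$, where the $x_i$ are simple, different from $1$ and~$\Delta$, and each $x_ix_{i+1}$ is left-weighted. The number $\inf(x)=e$ is the largest integer with $\Delta^e\pre x$, and $r$ is the \emph{canonical length}. If $e=0$, then $\Delta^i\wedge x=x_1\cdots x_i$ for $i\leqslant r$. We write $\infs(x)$ for the largest infimum of a conjugate of~$x$.

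The \emph{initial factor} of $x$ is $\iota(x)=\Delta\wedge x\Delta^{-\inf(x)}$. The braid $x$ is \emph{rigid} if $r>0$ and $x_r\,\iota(x)$ is left-weighted. In this case $x^k$ is rigid for all $k\geqslant1$, with infimum $ke$ and canonical length~$kr$. If moreover $e=0$, the normal form of $x^k$ is that of $x$ repeated $k$ times.

\emph{Cycling} and \emph{cyclic sliding} are the maps
$$
\mathbf c(x)=x^{\iota(x)},\qquad \mathfrak s(x)=x^{\iota(x)\wedge\iota(x^{-1})}.
$$
The \emph{ultra summit set} $USS(x)$ consists of the conjugates of $x$ which have minimal canonical length and are periodic points of~$\mathbf c$~\cite{Gebhardt}. It is preserved by~$\mathbf c$, and all its elements have infimum $\infs(x)$. The \emph{set of sliding circuits} $SC(x)$ consists of the conjugates of $x$ which are periodic points of~$\mathfrak s$. It is shown in~\cite{GG} that $SC(x)\subset USS(x)$.

\begin{definition}{\rm\cite{GW}}
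For $m\geqslant1$, the \emph{stabilized set of sliding circuits} $SC^{[m]}(x)$ is the set of braids $y$ such that $y^k\in SC(x^k)$ whenever $1\leqslant k\leqslant m$.
\end{definition}

\begin{theorem}\label{T:main}
Suppose that $x\in B_n$ is reducible and non-periodic, and put $m=2\|\Delta\|(\|\Delta\|-1)$, so that $m\leqslant\|\Delta\|^3-\|\Delta\|^2$. If $y^k\in USS(x^k)$ for $k=1,\ldots,m$, and in particular if $y\in SC^{[m]}(x)$, then some essential reduction curve of~$y$ is round or almost round.
\end{theorem}

The inequality for $m$ holds because a reducible braid has at least three strands, so that $\|\Delta\|\geqslant3$. From now until the end of Section~\ref{S:reduction}, we let $x$, $y$ and $m$ be as in this statement.


\section{Cycling and powers}\label{S:powers}

In this section we construct a rigid braid from~$y$. The powers of $y$ are needed only to stabilize the infimum and the initial factor. For the infimum we quote the following result.

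\begin{theorem}\label{T:LL}{\rm\cite[Theorem 5.1(i)]{LLpowers}}
For every $g\in B_n$, the quotient $\infs(g^k)/k$ attains its maximum over all $k\geqslant1$ at some $k\leqslant\|\Delta\|$.
\end{theorem}

For the initial factor we use an increasing chain, as in~\cite{GW}.

\begin{lemma}\label{L:power}
There is a braid $w\neq1$, the product of a positive power of $y$ and a power of~$\Delta^2$, such that $w\in USS(w)$, $\inf(w)=0$, and $\Delta\wedge w^j=\Delta\wedge w$ for all $j\geqslant1$.
\end{lemma}

\begin{proof}
Let $k\leqslant\|\Delta\|$ be given by Theorem~\ref{T:LL} for~$x$, and let $e=\inf(y^k)=\infs(x^k)$. For all $j\geqslant 1$ we have $je\leqslant\inf(y^{kj})\leqslant\infs(x^{kj})\leqslant je$. So all positive powers of $v=\Delta^{-2e}y^{2k}$ have infimum~$0$. Also $v\neq1$, since $y$ is non-periodic. Thus
$$
\Delta\wedge v\ \pre\ \Delta\wedge v^2\ \pre\ \Delta\wedge v^3\ \pre\ \cdots
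$$
is a chain of simple braids different from $1$ and~$\Delta$. Their lengths lie between $1$ and $\|\Delta\|-1$, so $\Delta\wedge v^i=\Delta\wedge v^{i+1}$ for some $i\leqslant\|\Delta\|-1$. Each term determines the next, because $\Delta\pre v\Delta$ gives $\Delta\wedge v^{j+1}=\Delta\wedge v(\Delta\wedge v^j)$. Hence the chain is constant from the $i$th term on.

Take $w=v^i=\Delta^{-2ei}y^{2ki}$. As $2ki\leqslant m$, the braid $y^{2ki}$ lies in its ultra summit set, and so does~$w$.
\end{proof}

Fix such a braid $w$. Let $s_i=\Delta\wedge\mathbf c^{i-1}(w)$ be the conjugating element of its $i$th cycling, and put $g_0=1$ and $g_i=s_1\cdots s_i$, so that $\mathbf c^i(w)=w^{g_i}$. All these conjugates are nontrivial and have infimum~$0$, so $s_i\neq1,\Delta$. Choose $N>0$ with $\mathbf c^N(w)=w$, and define
$$
Q=g_N=s_1\cdots s_N .
$$
Then $Q$ commutes with $w$, and $g_{iN}=Q^i$ for all $i\geqslant 0$. Products of this kind were studied in~\cite{BGG}. We handle them by means of the maps
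$$
\Phi_j\colon B_n\to B_n,\qquad \Phi_j(g)=g\Delta\wedge w^jg\qquad(j\geqslant1),
$$
which are a way of writing the transport of~\cite{Gebhardt} (compare also~\cite{Zheng}). Each $\Phi_j$ is order-preserving. It commutes with right multiplication by~$\Delta$, and with left multiplication by any braid which commutes with~$w^j$.

\begin{proposition}\label{P:Qrigid}
One has $\Phi_j(g_i)=g_{i+1}$ for all $i\geqslant0$ and $j\geqslant1$. The braid $Q$ is rigid, with normal form $s_1\cdots s_N$.
\end{proposition}

\begin{proof}
For $j=1$ we have $\Phi_1(g_i)=g_i(\Delta\wedge w^{g_i})=g_{i+1}$. Next, $\Phi_1\Phi_j(g)$ and $\Phi_j\Phi_1(g)$ are both equal to $g\Delta^2\wedge wg\Delta\wedge w^jg\Delta\wedge w^{j+1}g$, and $\Phi_j(1)=\Phi_1(1)$ by Lemma~\ref{L:power}. Hence
$$
\Phi_j(g_i)=\Phi_j\Phi_1^i(1)=\Phi_1^i\Phi_j(1)=\Phi_1^{i+1}(1)=g_{i+1}.
$$
Since $\Phi_1(g)\pre wg$ for all $g$, we have $g_{i+2}\pre w^2g_i$. Therefore
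$$
g_{i+1}\ \pre\ g_i\Delta\wedge g_{i+2}\ \pre\ g_i\Delta\wedge w^2g_i\ =\ \Phi_2(g_i)\ =\ g_{i+1}.
$$
This says that $s_{i+1}s_{i+2}$ is left-weighted for every $i\geqslant0$. As $s_{N+1}=s_1$, the result follows.
\end{proof}


\section{Cycling and reduction curves}\label{S:reduction}

Let $T_\cC\in B_n$ denote the Dehn twist along a curve $\cC$, with the sign for which it is the positive full twist of the enclosed strands when $\cC$ is round. Recall that $T_\cC$ determines~$\cC$, and that $g^{-1}T_\cC\, g=T_{\cC^g}$~\cite{FM}.

\begin{proposition}\label{P:CRS}
One has $\emptyset\neq CRS(Q)\subset CRS(y)$.
\end{proposition}

\begin{proof}
The braids $y$ and $w$ have the same reduction curves. We claim that each such curve $\cC$ is a reduction curve of~$Q$. Choose $j\geqslant1$ such that $w^j$ preserves~$\cC$, and so commutes with~$T_\cC$. Choose $e$ with $\Delta^{-e}\pre T_\cC\pre\Delta^e$, and apply the map $\Phi_j$ to these inequalities $iN$ times. Since $\Phi_j^{iN}(1)=Q^i$ by Proposition~\ref{P:Qrigid}, we obtain
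$$
Q^i\Delta^{-e}\ \pre\ T_\cC\, Q^i\ \pre\ Q^i\Delta^{e}\qquad\mbox{for all }i\geqslant0.
$$
So the twists $Q^{-i}T_\cC\, Q^i$ all lie in the finite interval between $\Delta^{-e}$ and~$\Delta^e$. Hence the orbit of $\cC$ under $Q$ is finite, which proves the claim.

In particular $Q$ is reducible. It is non-periodic, because its positive powers have positive canonical length. Thus $CRS(Q)\neq\emptyset$. Now $w$ commutes with~$Q$, so it permutes the finite set $CRS(Q)$. Each curve of this set is therefore a reduction curve of~$y$. By the claim it can be made disjoint from each reduction curve of~$y$, so it belongs to $CRS(y)$.
\end{proof}

It remains to understand rigid braids. The next result will be proved in Section~\ref{S:rigid}.

\begin{theorem}\label{T:rigid}
Each innermost essential reduction curve of a rigid braid is round or almost round.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
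The braid $Q$ is rigid by Proposition~\ref{P:Qrigid}. By Proposition~\ref{P:CRS} it has an innermost essential curve, and this curve is essential for~$y$. By Theorem~\ref{T:rigid} it is round or almost round.
\end{proof}


\section{Innermost curves of rigid braids}\label{S:rigid}

We need two lemmas about the set $St(\cC)$ of braids $g$ for which $\cC^g$ is round. The first is due to Lee and Lee~\cite{LL}. We include a proof, based on Cumplido's idea of reading roundness from the Dehn twist~\cite{Cumplido}.

\begin{lemma}\label{L:lattice}
The set $St(\cC)$ is closed under $\wedge$ and $\vee$.
\end{lemma}

\begin{proof}
If a curve is round, its Dehn twist is positive. Conversely, suppose that $T_\cC$ is positive. Two of its strands have linking number $1$ if both are enclosed by~$\cC$, and $0$ otherwise. So the enclosed strands all cross each other, and the remaining ones cross nothing. Hence the enclosed punctures form an interval~$I$, and $T_\cC\in B_I$. Deleting the remaining strands turns $T_\cC$ into the full twist. Thus $T_\cC$ is the full twist of~$B_I$, and $\cC$ is round.

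Applying this to $\cC^g$, we find that $St(\cC)=\{g\in B_n;\ g\pre T_\cC\, g\}$. This is a sublattice, because left multiplication by $T_\cC$ is a lattice automorphism.
\end{proof}

\begin{lemma}\label{L:lcm}
Let $\cC_0$ be the round curve enclosing $I=\{a,\ldots,b\}$, and let $u$ be a positive word in the generators of $B_I$ in which each of them occurs. If $\sigma$ is one of the generators $\sigma_{a-1}$, $\sigma_b$ of~$B_n$, then $u^n\vee\sigma\in St(\cC_0)$.
\end{lemma}

\begin{proof}
By the symmetry $\sigma_i\mapsto\sigma_{n-i}$ we can assume that $\sigma=\sigma_{a-1}$. Put $\rho_j=\sigma_{a-1}\sigma_a\cdots\sigma_j$ for $a-1\leqslant j<b$, and $\rho_{a-2}=1$. For $a\leqslant i<b$ and $a-1\leqslant j<b$ one has
$$
\sigma_i\vee\rho_j=\begin{cases}\sigma_i\,\rho_{j}&\mbox{if } i\neq j+1,\\ \sigma_i\,\rho_{j+1}&\mbox{if } i=j+1.\end{cases}
$$
Indeed, $\sigma_i$ is not a prefix of~$\rho_j$, while $\sigma_i\rho_j$ equals $\rho_j\sigma_{i-1}$ if $i\leqslant j$, and $\rho_j\sigma_i$ if $i\geqslant j+2$. If $i=j+1$, then $\sigma_i$ commutes with $\rho_{j-1}$, so $\sigma_i\vee\rho_j=\rho_{j-1}(\sigma_{j+1}\vee\sigma_j)=\sigma_{j+1}\rho_{j+1}$.

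If $v\vee\sigma=v\rho_j$ for some braid~$v$, then $v\sigma_i\vee\sigma=v(\sigma_i\vee\rho_j)$. So, as $v$ runs through the initial subwords of~$u^n$, we always have $v\vee\sigma=v\rho_j$, where $j$ starts at $a-1$ and increases by one whenever the letter $\sigma_{j+1}$ is read. The word $u^n$ contains $\sigma_a,\ldots,\sigma_{b-1}$ as a subsequence, hence $u^n\vee\sigma=u^n\rho_{b-1}$. Now $u^n$ preserves~$\cC_0$, and $\rho_{b-1}$ sends it to the round curve enclosing $\{a-1,\ldots,b-1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Let $\cC$ be an innermost essential curve of a rigid braid. Passing to a suitable even power and dividing by a power of~$\Delta^2$, we obtain a pure rigid braid $R$ with the same essential curves, with infimum $0$, and with even canonical length~$r$. The braid $\bar R=R^{-1}\Delta^r$ is also positive and pure, and $CRS(\bar R)=CRS(R)$. By rigidity $R^{2n}\wedge\Delta^{nr}=R^n$, or equivalently
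\begin{equation}\label{E:coprime}
R^n\wedge\bar R^n=1 .
\end{equation}
If $R$ or $\bar R$ has trivial interior braid at $\cC$, we conclude by Proposition~\ref{P:trivial}. Assume that neither does. We will show that $\cC$ is round.

The set $St(\cC)$ is nonempty and invariant under multiplication by~$\Delta^{\pm2}$, so it has elements below~$1$. Let $h\pre 1$ be one of them with maximal exponent sum. Since $St(\cC)$ is closed under~$\vee$,
\begin{equation}\label{E:max}
g\in St(\cC)\ \mbox{ and }\ g\pre1\quad\Longrightarrow\quad g\pre h .
\end{equation}
Let $\cC_0=\cC^h$, a round curve enclosing some interval $I=\{a,\ldots,b\}$, and let $z=h^{-1}Rh$. As $R$ preserves~$\cC$, we have $R^{-1}h\in St(\cC)$, and $R^{-1}h\pre R^{-1}\pre1$. So $R^{-1}h\pre h$ by~(\ref{E:max}), which means that $z$ is positive. Write $z=z_Iz_E$ as in~(\ref{E:tube}).

Every generator of $B_I$ occurs in a positive word for~$z_I$. Indeed, $z_I$ is nontrivial by assumption, which settles the case $|I|=2$. If $|I|>2$ and a generator is missing, then $z_I$ is reducible, hence periodic because $\cC$ is innermost. Some power of $z_I$ is then a nontrivial power of the full twist, which is impossible since the strands $a$ and $b$ do not cross.

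Suppose that $\cC$ is not round. Then $h\neq1$, so $h\sigma\pre1$ for some generator~$\sigma$. By~(\ref{E:max}), $\sigma$ does not preserve~$\cC_0$, so it is $\sigma_{a-1}$ or~$\sigma_b$. By Lemma~\ref{L:lcm}, the braid
$$
g=h(z_I^n\vee\sigma)=hz_I^n\vee h\sigma
$$
belongs to $St(\cC)$. Moreover $hz_I^n\pre hz^n=R^nh\pre R^n$ and $h\sigma\pre1\pre R^n$. Therefore
$$
h\sigma\ \pre\ g\ \pre\ R^n .
$$
The same argument for $\bar R$, with the same $h$ and~$\sigma$, gives $\bar g\in St(\cC)$ with $h\sigma\pre\bar g\pre\bar R^n$. By Lemma~\ref{L:lattice} and~(\ref{E:coprime}), the braid $g\wedge\bar g$ belongs to $St(\cC)$ and satisfies $h\sigma\pre g\wedge\bar g\pre1$. This contradicts~(\ref{E:max}), so $\cC$ is round.
\end{proof}


\end{document}
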